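\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf The structure of Lie algebras of local Hamiltonians with subexponential growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
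We study the Lie algebra generated by finitely many translation invariant Hamiltonians of finite range on a quantum spin chain. We assume an irreducibility condition on the couplings, which holds for the Ising and the superintegrable chiral Potts chains. We prove that the Lie algebra either grows exponentially or is, up to a finite dimensional summand, a current algebra over an algebraic curve, as the Onsager algebra is.
\end{abstract}

\section{Introduction}

Onsager's solution of the planar Ising model \cite{O} rests on the Lie algebra generated by the two operators
$$A_0=\sum_j X_j,\qquad A_1=\sum_j Z_jZ_{j+1}$$
on a chain of spins. The decisive fact is that this algebra is small. Iterated commutators produce operators of ever longer range, but only three new ones for each range. Dolan and Grady \cite{DG} isolated the relations responsible for this, and von Gehlen and Rittenberg \cite{GR} found them again in the interacting model now called the superintegrable chiral Potts chain. Davies \cite{D} and Roan \cite{R} explained the square roots in the spectra of both models: the Onsager algebra is an algebra of $\mathfrak{sl}_2$-valued functions on a curve, and its representations come from evaluation at points. Date and Roan \cite{DR} derived this from a classification of the closed ideals. They ended by asking how the Onsager algebra and its generalizations are linked to other integrable systems.

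Further algebras of the same kind have since been studied \cite{UI,NSS,St}, and the Onsager algebra has been found in further models \cite{VOF,VMY}. In all these cases the algebra consists of functions on a curve with values in a simple Lie algebra. This raises the question of the scope of Onsager's method. Could some other small Lie algebra solve some other chain? There are many candidates, such as algebras of vector fields, current algebras in several variables, $W_\infty$-algebras, and algebras of intermediate growth. Mathieu's classification \cite{Ma} does not decide the question, since it concerns simple graded algebras. The classification in \cite{W} concerns generators which are single Pauli strings, not translation invariant sums; on the latter see \cite{Zi}.

We answer the question for chains with any finite number of states per site, any finite range and any finite number of generators. We need one irreducibility condition on the couplings, which we call transitivity. Under this condition we prove (Theorem \ref{main}) that the Lie algebra either has exponential growth, or is the direct sum of a finite dimensional algebra and a current algebra over a curve with semisimple generic fibre. So subexponential growth is automatically at most linear, and it forces the structure on which the arguments of \cite{D,R,DR} depend. No integrability, self-duality or relation among the generators is assumed. Some condition like transitivity is necessary, as we show in Sect.~8. To our knowledge no structure theorem of this kind was known.

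The proof uses the fact that two long local operators which overlap only near their ends can be multiplied associatively, the Lie bracket being the commutator of this product. The leading order of this product underlies Shiraishi's method for excluding conserved charges \cite{Sh} and Hokkyo's injectivity criterion \cite{H}. Transitivity is modelled on the injectivity of matrix product states \cite{FNW}. The passage to all orders is analogous to the use of formal symmetries of evolution equations \cite{MSS}.

The paper is arranged as follows. Sect.~2 describes the setting. In Sect.~3 we determine the algebra of leading terms, and in Sect.~4 we extend this description to all orders. Sect.~5 deals with finite dimensional ideals, and the structure theorem is proved in Sect.~6. In Sect.~7 we discuss representations and the chiral Potts chain. Sect.~8 contains some remarks.

\medskip\noindent{\bf Notations.} We write $E={\rm End}(\C^d)$, $E_0$ for its traceless part, and $M_m$ for the $m\times m$ matrices, with matrix units $E_{ij}$. The {\it width} of a graded space is the supremum of the dimensions of its components. An algebra is {\it PI} if it satisfies a polynomial identity. We use the following known results.
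\begin{itemize}
\item[(A)] If a finitely generated Lie algebra has subexponential growth, so has its enveloping algebra \cite{Sm}.
\item[(B)] A finitely generated semiprime algebra of at most linear growth is a finite module over its centre, and the centre is finitely generated \cite{SSW}.
\item[(C)] In a semiprime PI algebra every non-zero ideal contains a non-zero central element. If the algebra is finitely generated, inverting the regular central elements gives a finite product of central simple algebras \cite{Ro}.
\item[(D)] There is a multilinear polynomial whose values on $M_m$ are scalar and not all zero \cite{Ra,Ro}.
\end{itemize}

\section{Lie Algebras of Local Hamiltonians}

Put $\cP_0=E_0$ and $\cP_n=E_0\otimes E^{\otimes(n-1)}\otimes E_0$ for $n\ge1$. We regard $y\in\cP_n$ as an operator on the sites $0,\dots,n$, and let it stand for the sum of its translates $\tau^jy$. Then $\cP=\bigoplus\cP_n$ is the space of translation invariant interactions of finite range, modulo constants. It is a Lie algebra under
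$$[y,z]_{\cP}=\sum_j[y,\tau^jz],$$
each term being decomposed according to its exact support and translated back to the origin. We omit the subscript. The {\it degree} of $y\neq 0$ is the largest $n$ for which its component in $\cP_n$ is non-zero, and this component is the {\it symbol} $\sigma(y)$. One has $\deg[y,z]\le\deg y+\deg z$.

The normalized tr$(y^\dagger z)$ on each $\cP_n$ defines an inner product on $\cP$, for which $(\ad y)^\dagger=\ad(y^\dagger)$. A {\it Hamiltonian Lie algebra} is a real subalgebra $L\subset\cP$ generated by finitely many anti-Hermitian elements. On $L$ the inner product is real and invariant. The growth of $L$ is that of the dimension of the span of the commutators of length $\le p$ in the generators. It is {\it exponential} if this dimension exceeds $c^p$ for some $c>1$ and infinitely many $p$, and {\it subexponential} otherwise.

\medskip\noindent{\bf Definition.} A real Lie algebra $L$ is of {\it Onsager type} if there is a reduced, finitely generated commutative $\mathbb R$-algebra $R$ of pure dimension one such that
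\begin{itemize}
\item $L$ is a finitely generated torsion-free $R$-module, with $R$-bilinear bracket;
\item over the function field of each component of the curve ${\rm Spec}\,R$, the algebra $L$ becomes a central simple Lie algebra.
\end{itemize}
For the Onsager algebra in the loop presentation of \cite{R,DR} one can take $R=\mathbb R[t+t^{-1}]$.

\begin{lemma}\label{pos}
Let $L$ be a Hamiltonian Lie algebra.

(i) Abelian ideals are central, and the centre is finite dimensional.

(ii) A finite dimensional ideal is a direct summand of $L$, and is a sum of central and simple ideals.

(iii) Let $g\in L$. If $\deg[g,y]<\deg y-\deg g$ for all $y\in L$ of large degree, then $g$ lies in a finite dimensional ideal.
\end{lemma}
\pf If $v$ lies in an abelian ideal, then $\|[v,y]\|^2=-\langle y,[v,[v,y]]\rangle=0$. The centre is orthogonal to $[L,L]$, which has finite codimension. This gives (i). Since the orthogonal complement of an ideal is an ideal, (ii) follows.

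For (iii), let $y\in L$ have large degree $n$ and be orthogonal to all elements of $L$ of lower degree. Then $\deg[g,[g,y]]<n$, so $[g,y]=0$. Hence $V=[g,L]$ is finite dimensional, and $L=V\oplus V^\perp$ with $V^\perp=\ker\ad g$. We have $[V^\perp,V]\subset V$. The space $I=V+[V,V]$ equals $V\oplus(I\cap V^\perp)$, so it is an ideal. The component of $g$ in $I^\perp$ maps $L$ into $I\cap I^\perp=0$, and is therefore central. \epf

\section{Structure of the Symbol Algebra}

On $\cT=\bigoplus_{n\ge1}\cP_n$ define a product by joining the ends of two tensors with a commutator:
$$(y'\otimes\alpha)(\beta\otimes z')=y'\otimes[\alpha,\beta]\otimes z',\qquad \alpha,\beta\in E_0 .$$
This makes $\cT$ a graded associative algebra without unit. If $y,z\in\cP$ have degrees $n,n'\ge1$, the component of $[y,z]$ in degree $n+n'$ is $\sigma(y)\sigma(z)-\sigma(z)\sigma(y)$. So the symbols of positive degree of $L\otimes\C$ span a graded Lie subalgebra $\g\subset\cT$. We call the associative algebra $\cS$ generated by $\g$ the {\it symbol algebra} of $L$.

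\medskip\noindent{\bf Definition.} Homogeneous elements $a_1,\dots,a_s\in\cT$ form a {\it separating family} if the linear map
$$\cP_n\otimes\cP_{n'}\longrightarrow\cT^s,\qquad y\otimes z\mapsto(ya_1z,\dots,ya_sz)$$
is injective. Only the adjacent ends of $y$ and $z$ are involved, so this is a condition on a map defined on $E_0\otimes E_0$, independent of $n,n'\ge1$. We call $L$ {\it transitive} if $\cS$ contains a separating family whose members have a common degree.

\medskip
Thus transitivity says that repeated commutators can connect any two distant one-site operators at the maximal speed. It is verified by a finite computation. Examples are given in Sect.~7.

\begin{lemma}\label{count}
Let $a_1,\dots,a_s$ be separating and let $W$ be a subspace of $\cP_n$, $n\ge1$. For each $p$ there are $i_1,\dots,i_{p-1}$ such that the products $w_1a_{i_1}w_2\cdots a_{i_{p-1}}w_p$, $w_k\in W$, span a space of dimension at least $(\dim W)^p/s^{p-1}$.
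\end{lemma}
\pf By induction on $p$, the space $W^{\otimes p}$ injects into the direct sum of these $s^{p-1}$ spans. \epf

\begin{lemma}\label{cent}
Let $v\in\cT$ be a homogeneous non-zero-divisor. The centralizer of $v^q$ in $\cT$ has finite width, bounded independently of $q\ge1$.
\end{lemma}
\pf For a tensor $y$ on the sites $0,1,\dots$, let $\Lambda_n(y)\subset E^{\otimes n}$ be the span of its contractions over all sites $\ge n$. Let $z\in\cP_n$ commute with $v^q$. Replacing $q$ by a multiple, chosen in terms of $n$, we may assume $\deg v^q>n$. Since $v^q$ is a non-zero-divisor,
$$\Lambda_n(z)=\Lambda_n(zv^q)=\Lambda_n(v^qz)\subset\Lambda_n(v^q).$$
The cut before the site $n$ passes through a single factor $v$, so $\dim\Lambda_n(v^q)\le\dim E^{\otimes(\deg v+1)}$. Finally $z\in\Lambda_n(v^q)\otimes E_0$. \epf

\begin{proposition}\label{top}
Let $L$ be transitive, with a separating family $a_1,\dots,a_s\in\cS$ of degree $l$, and let $L$ have subexponential growth. Then $\cS$ has width at most $s$. Moreover $\cS$ is isomorphic to a graded subalgebra of finite codimension in $M_m\otimes\C[u]$, for some $m$, where $M_m$ has degree $0$ and $u$ has positive degree. All large powers of $u$ are non-zero-divisors in $\cT$.
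\end{proposition}
\pf The component $W=\cS_n$ and the $a_i$ lie in the algebra generated by finitely many symbols $\sigma(y_k)$. The Lie algebra generated by the $\sigma(y_k)$ grows no faster than that generated by the $y_k$. By (A) the associative algebra has subexponential growth. Lemma \ref{count} now gives $\dim W\le s$.

Every graded subalgebra of $\cT$ containing the $a_i$ is prime, and remains so when a unit is adjoined. Apply (B) to the algebra generated by the $a_i$. We obtain a homogeneous $t\neq0$ of positive degree which commutes with all the $a_i$. Any such $t$ is a non-zero-divisor in $\cT$. Indeed $zt=0$ implies $za_it=0$ for all $i$, hence $z=0$, and the other side is similar. Since $\cS$ has finite width, it is a finite $\C[t]$-module, and so it is finitely generated. Now apply (B) to $\cS$ and invert the homogeneous central elements. The result is a graded simple algebra $M_m(\C[u^{\pm1}])$, where $\deg E_{ij}=d_i-d_j$ for some integers $d_i$. The algebra $\cS$ contains all its components of large degree.

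For large $r$, the tensor $E_{ii}u^r\otimes E_{jj}u^r$ is not killed by all the $a_k$. Hence $d_i-d_j\equiv l$ modulo $\deg u$, for all $i,j$. So the $d_i$ are congruent to each other, and we can normalize them to be $0$. \epf

Through Sect.~5 we keep the hypotheses and notation of Proposition \ref{top}.

\begin{lemma}\label{sep}
If the matrices $\beta_k$ span $M_m$ and the integers $p_k$ are large, then the elements $\beta_ku^{p_k}$ form a separating family.
\end{lemma}
\pf Choose $r$ with $M_mu^p\subset\cS$ for all $p\ge r$, and write $a_i=\alpha_iu^{l'}$. Some $\alpha_i$ has a non-zero $(1,1)$-entry, as we just saw. For $\xi=\sum y\otimes z\in\cP_1\otimes\cP_1$ and $\beta\in M_m$, put
$$\xi(b)=\sum ybz,\qquad \eta(\beta)=\sum_{i,j}\beta_{ij}\sum yE_{i1}u^r\otimes E_{1j}u^rz .$$
Let $p\ge3r+l'$. Multiply the second factor of $\eta(\beta)$ on the left by $u^{p-2r-l'}$, and then insert $a_i$ between the factors. The result is $(\alpha_i)_{11}\,\xi(\beta u^p)$. Hence $\xi(\beta u^p)=0$ if and only if $\eta(\beta)=0$, a linear condition on $\beta$ which does not involve $p$. If it holds for all $\beta_k$, it holds for all $\beta$. Then $\xi(a_iu^{3r})=0$ for all $i$, and so $\xi=0$. \epf

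\section{The Algebra at Infinity}

In this section and the next we assume that $L$ is infinite dimensional. To handle operators of arbitrarily large range we take an ultrapower with respect to a free ultrafilter on $\mathbb N$, denoted by a star. Thus $\K={}^*\C$ is an algebraically closed field, and elements of ${}^*\cP$ have degrees in ${}^*\mathbb N$. First order statements, such as the lemmas of Sect.~3, transfer to the ultrapower.

Let $\nu\in{}^*\Z/\Z$ be a class of positive infinite integers. Let $\cA_\nu$ be the space of formal sums $\sum_{n\in\nu}y_n$, with $y_n\in{}^*\cP_n$ and $y_n=0$ for $n$ beyond some element of $\nu$. It is complete for the filtration by degree. An element of ${}^*\cP$ whose degree lies in $\nu$ or below has an image in $\cA_\nu$, obtained by discarding the components in lower classes. For $y\in{}^*\cP_n$ and $z\in{}^*\cP_{n'}$ with $n,n'$ infinite, put
\begin{equation}\label{prod}
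y\cdot z=\sum_{k=0}^\infty[y,\tau^{n-k}z].
\end{equation}
The $k$-th term lies in ${}^*\cP_{n+n'-k}$, since the left end of $y$ and the right end of $z$ are untouched. So (\ref{prod}) extends to a product on $\cA=\bigoplus_\nu\cA_\nu$. Its leading term is the product of ${}^*\cT$.

\begin{lemma}\label{assoc}
The algebra $\cA$ is associative, and its commutator is induced by the bracket of ${}^*\cP$. For $x\in\cP$, the operator $\ad x$ induces a derivation $\delta_x$ of $\cA$. It preserves each $\cA_\nu$ and raises degrees by at most $\deg x$.
\end{lemma}
\pf Place $y,z,w$ from left to right with finite overlaps. Then $y$ and $w$ have disjoint supports, so $[[y,z],w]=[y,[z,w]]$. This is associativity. In the bracket of $y$ and $z$, only translates with finite overlap contribute to the class of $n+n'$. They give $y\cdot z-z\cdot y$.

Let $x$ and $y$ be homogeneous. The commutator $[\tau^jx,y]$ has zero partial trace over the support of $\tau^jx$. So in each of its components the ends of $y$ have moved by at most $\deg x$, and $\delta_x$ is well defined. In (\ref{prod}) we may sum over all $k\in\Z$, and this sum is insensitive to finite displacements of the ends. The Leibniz rule is then the Jacobi identity for $\tau^jx$, $y$ and $\tau^{n-k}z$, summed over $j$ and $k$. \epf

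Let $\cL_\nu\subset\cA_\nu$ be the image of ${}^*(L\otimes\C)$, and let $\cL=\bigoplus\cL_\nu$. Let $\cE_\nu$ be the closure of the class $\nu$ part of the associative algebra generated by $\cL$, and let $\cE=\bigoplus\cE_\nu$. The Lie algebra $L$ acts on $\cE$ by the derivations $\delta_x$. Let $\cG=\bigoplus\cG_n\subset{}^*\cT$ be the algebra of symbols of $\cE$. Because of cancellations, $\cG$ could be larger than the algebra generated by the symbols of $\cL$. We shall see that it nevertheless has finite width.

\begin{lemma}\label{long}
(i) The algebra $\cG$ contains a power of $u$, and elements $b_k=\beta_ku^{p_k}$, $1\le k\le m^2$, where the $\beta_k$ form a basis of $M_m(\K)$. All of them can be chosen to be polynomials in symbols of $\cL$ whose degrees exceed any given bound.

(ii) There are $f\in\mathbb N$ and $p_0\in{}^*\mathbb N$ such that $u^p\in\cG$ for all multiples $p\ge p_0$ of $f$.
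\end{lemma}
\pf Write $\g=\bigoplus\g_pu^p$ with $\g_p\subset M_m$, and let $P=\{p: u^p\in\cG\}$, a semigroup. We first prove (i), and show that $P$ has finite bounded gaps beyond some point.

Let $m=1$. The gaps between the degrees occurring in $L$ are bounded by the degrees of the generators, since otherwise $L$ would be finite dimensional. Both assertions follow.

Let $m>1$. The Lie algebra $\bar\g=\sum_p\g_p$ acts irreducibly on $\C^m$. So $\mathfrak s=[\bar\g,\bar\g]$ is semisimple and irreducible. Being perfect, $\mathfrak s$ lies in $\sum_{p\ge p_1}\g_p$ for every $p_1$. Products of boundedly many elements of $\mathfrak s$ span $M_m$. By transfer we obtain the $b_k$.

Let $c$ be a polynomial as in (D). For $y\in M_m(\K)$ and an infinite $p$,
$$c(b_i\,yu^p\,b_j,\,b_{k_1},b_{k_2},\dots)=\lambda(y)\,u^{p+\kappa},$$
where the linear form $\lambda$ and the exponent $\kappa$ depend only on the indices. The common kernel of these forms is a proper ideal of $M_m(\K)$, so it is zero. This gives a power of $u$ in $\cG$, and (i) is proved.

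The operators $\ad\g_p$ generate a non-nilpotent algebra on $\bar\g$, so some product $A$ of them is not nilpotent. Hence there are $y\in\g_{p_1}$ and $p_2>0$ with $0\neq A^qy\in\g_{p_1+qp_2}$ for all $q$. Choose one of the above forms $\lambda$ for which the sequence $\lambda(A^qy)$ is not eventually zero. It satisfies a linear recurrence of order at most $m^2$, so it does not vanish at $m^2$ consecutive large values of $q$. Thus $P$ has bounded gaps beyond some point.

Let $g$ bound the gaps. The group generated by $P$ has finite index in ${}^*\Z$, so it equals $f\,{}^*\Z$ for some $f$. Write each multiple $i$ of $f$ in $[0,g]$ as $q_i-q_i'$ with $q_i,q_i'\in P$, and put $q=\sum q_i'$. Then $q+i\in P$ for all these $i$. Every sufficiently large multiple of $f$ is the sum of an element of $P$ and one of the $q+i$. \epf

\begin{lemma}\label{width}
The algebra $\cG$ has width at most $m^2$.
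\end{lemma}
\pf Suppose that $W\subset\cG_n$ has dimension $m^2+1$. Lift a basis of $W$, and the $b_k$, to polynomials in finitely many elements $y_1,\dots,y_c$ of the spaces $\cL_\nu$. Define the {\it formal degree} of a monomial of multidegree $\alpha$ to be $|\alpha|=\sum\alpha_i\deg y_i$. There is a finite $\kappa$ such that every monomial occurring in one of the lifts has length at most $\kappa$, and has formal degree at most $\kappa$ above the degree of that lift.

Let $\mathfrak h_\alpha\subset\cL$ be the span of the Lie monomials of multidegree $\alpha$. Choose a basis of $\mathfrak h_\alpha$ adapted to the filtration by degree. Say that a basis element has {\it depth} $j$ if its degree is $|\alpha|-j$. Since $\g$ has width at most $s$, there are at most $s$ basis elements for each pair $(\alpha,j)$. As in the Poincar\'e--Birkhoff--Witt theorem, every monomial in the $y_i$ is a combination of ordered products of these basis elements, with the same total multidegree.

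The $b_k$ are separating by Lemma \ref{sep}. By Lemma \ref{count}, for each $p\in\mathbb N$ some family of products of $2p-1$ lifts has symbols which lie in one degree and span a space of dimension at least $(m^2+1)^p/m^{2p-2}$. Only ordered products of total length $\le2\kappa p$ and total depth $\le2\kappa p$ contribute to that degree. Give a basis element the weight length plus depth. The number of basis elements of weight $\le N$ is polynomial in $N$. Hence the number of ordered products of total weight $\le4\kappa p$ is subexponential in $p$, a contradiction. \epf

We can now show that $L$ acts at infinity by first order differential operators in one variable.

\begin{proposition}\label{inf}
There are a finite product $Z=\prod K_i$ of fields $K_i=\K((z_i^{-1}))$, and a Lie homomorphism $w:L\to\prod K_i\,\partial/\partial z_i$, with the following properties. For all sufficiently large $\nu$, the space $\cE_\nu$ is a $Z$-module with a bounded number of generators, and
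\begin{equation}\label{first}
\delta_x(av)=w(x)(a)\,v+a\,\delta_xv\qquad(x\in L,\ a\in Z,\ v\in\cE_\nu).
\end{equation}
An element of $L$ which acts as zero on all these $\cE_\nu$ lies in a finite dimensional ideal.
\end{proposition}
\pf Multiplication by any $u^p\in\cG$ is injective. By Lemmas \ref{long} and \ref{width}, there is $n_1\in{}^*\mathbb N$ such that for $n\ge n_1$ the dimension of $\cG_n$ depends only on $n$ modulo $f\deg u$. We may take $n_1\ge p_0\deg u$. Call a class large if it lies above $n_1$, and let $\cE'$, $\cG'$ be the parts of $\cE$, $\cG$ in large classes. Each large $\cE_\mu$ contains an element $T$ whose symbol is $u^p$ with $f\mid p$. By completeness, left and right multiplication by $T$ are bijections $\cE_\nu\to\cE_{\nu+\mu}$ for all large $\nu$.

Let $\cB$ be the algebra of $\K$-linear endomorphisms of the right $\cE'$-module $\cE'$ which preserve each $\cE_\nu$. We claim that $b\mapsto b(T)$ is a bijection $\cB\to\cE_\mu$. For $z\in\cE_\nu$ write $zT=Tz'$. Then
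\begin{equation}\label{bT}
b(z)T=b(T)z',
\end{equation}
which proves injectivity. Given $y\in\cE_\mu$, write $Ty=y'T$ and define $b(z)$ by $Tb(z)=y'z$. Then $b\in\cB$ and $b(T)=y$. So every large $\cE_\mu$ is a free $\cB$-module of rank one.

By (\ref{bT}), $b$ raises degrees by at most $\deg b(T)-\deg T$. This makes $\cB$ a complete $\Z$-filtered algebra. The same argument identifies $\gr\cB$ with the algebra spanned by the endomorphisms of finite degree of the right $\cG'$-module $\cG'$. It has finite width, and it contains a unit of positive degree, namely multiplication by $u^f$. So it is graded artinian, and its graded radical $J$ is nilpotent.

Left multiplication $\ell$ by $u^p\in\cG'$, $f\mid p$, normalizes $\gr\cB$, and hence $J$. Left multiplication by any homogeneous element of $\cG'$ has the form $b\ell$ with $b\in\gr\cB$, for a suitable $p$. Therefore $J\cG'$ is a nilpotent two-sided ideal of $\cG'$. But $\cG'$ contains a separating family, so $J=0$.

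Thus $\gr\cB$ is a finite product of matrix algebras over graded fields $\K[z_i^{\pm1}]$. Matrix units lift to the complete algebra $\cB$. So $\cB$ is a product of matrix algebras over complete algebras $K_i$ with $\gr K_i=\K[z_i^{\pm1}]$, and lifting $z_i$ gives $K_i=\K((z_i^{-1}))$. Let $Z$ be the centre of $\cB$. The map $b\mapsto[\delta_x,b]$ is a continuous $\K$-linear derivation of $\cB$. Its restriction to $Z$ is a vector field $w(x)$, and (\ref{first}) holds.

Finally let $\delta_g=0$ on all large $\cE_\nu$. Then $\deg[g,y]<\deg y-\deg g$ for all $y\in{}^*L$ whose degree exceeds some fixed hyperinteger. By transfer, Lemma \ref{pos}(iii) applies. \epf

\section{Finite Dimensional Ideals}

\begin{proposition}\label{fin}
The sum of all finite dimensional ideals of $L$ is finite dimensional.
\end{proposition}
\pf Suppose not. By Lemma \ref{pos}, $L$ has infinitely many finite dimensional simple ideals. Only finitely many of them contain a non-zero element of degree below a given bound. So ${}^*L$ has an internal simple ideal $\mathfrak f$, of hyperfinite dimension, all of whose non-zero elements have infinite degree.

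Let $\mathcal C$ be the subalgebra of $\cA$ consisting of the elements which commute with $\cL_\nu$ for all sufficiently large $\nu$. It is stable under the $\delta_x$. It contains the images of the elements of $\mathfrak f$, because the degrees in $[\mathfrak f,{}^*L]\subset\mathfrak f$ are bounded by a hyperinteger.

By Lemma \ref{long}(i), any finitely many symbols of $\mathcal C$ lie in the centralizer $\tilde C\subset{}^*\cT$ of a separating family $b_k$ and a power of $u$. For $z,z'\in\tilde C$ we have $zb_kz'=b_kzz'$. So multiplication $\tilde C_n\otimes\tilde C_{n'}\to\tilde C_{n+n'}$ is injective. By Lemma \ref{cent}, $\tilde C$ has finite width, and therefore its width is at most $1$. A graded domain of width at most $1$ is commutative. So $\gr\mathcal C$ is a commutative domain of width at most $1$.

We shall need powers with infinite exponents. The first $k$ components of a product (\ref{prod}) are given by a fixed formula in the first $k$ components of the factors. To this precision, the proof of Lemma \ref{assoc} is valid for ordinary elements of large degree. By transfer, $z^q\in\cA$ is defined for $z\in\cA_\nu$ and every positive $q\in{}^*\mathbb N$. It obeys the Leibniz rule, and it commutes with every element that commutes with $z$. In particular $\mathcal C$ is closed under these powers.

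Let $x\in L$, and let $j$ be the largest amount by which $\delta_x$ raises degrees on $\mathcal C$. Suppose $j>0$. Then $\delta_x$ induces a non-zero derivation $\gamma$ of degree $j$ on $\gr\mathcal C$. Let $z_0$ be an element of $\mathfrak f$ of maximal degree $n_0$. Since $\mathfrak f$ is an ideal, $\gamma(\sigma(z_0))=0$. For any $z\in\mathcal C$ of degree $n$, the symbols of $z^{n_0}$ and $z_0^n$ are proportional. Therefore
$$n_0\,\sigma(z)^{n_0-1}\gamma(\sigma(z))=0,$$
and $\gamma=0$. This is a contradiction.

So no $\delta_x$ raises degrees on $\mathcal C$, and each acts by a scalar on each component of $\gr\mathcal C$. For $x,x'\in L$ it follows that $\ad[x,x']$ strictly lowers degrees on $\mathfrak f$. Being nilpotent and skew-symmetric, it vanishes on $\mathfrak f$. The projections of the generators of $L$ to $\mathfrak f$ therefore commute. They generate $\mathfrak f$ internally, which contradicts its simplicity. \epf

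\section{Structure of Algebras of Subexponential Growth}

The next two lemmas concern a real Lie algebra $L'$ with an invariant inner product and zero centre. The first shows that vector fields can enter only in a finite dimensional way.

\begin{lemma}\label{witt}
Let $C$ be an ideal of $L'$ which embeds in $\prod K_i\,\partial/\partial z_i$. Then the operators $\ad C$ generate a PI algebra on $C$.
\end{lemma}
\pf For $x_1,x_2,x_3\in C$, consider the self-adjoint operator
$$a=\sum_{\pi\in S_3}{\rm sgn}(\pi)\,\ad x_{\pi1}\,\ad x_{\pi2}\,\ad x_{\pi3}$$
on $C$. On vector fields it is multiplication by a function $W$, a non-zero constant times the Wronskian of $x_1,x_2,x_3$ (see \cite{Ra}). For $y\in C$, the operator $b=[\ad y,a]$ is self-adjoint, and it is multiplication by $y(W)$. Vector fields in one variable satisfy $z(W)\,y=y(W)\,z$. Hence
$$\ad(ay)=a\,\ad y-b .$$
Taking adjoints gives $-\ad(ay)=-a\,\ad y-2b$. So $b=0$.

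Thus in each factor $K_i$ all Wronskians of three elements of $C$ are constant. If they all vanish, the image of $C$ spans at most two dimensions over $\K$. Otherwise Cramer's rule shows that it spans three. So $C$ embeds in a finite dimensional Lie algebra over $\K$. \epf

\begin{lemma}\label{ext}
Let $N$ be an ideal of $L'$ with zero centralizer. If $\ad N$ generates a PI algebra on $N$, then $\ad L'$ generates a PI algebra on $L'$.
\end{lemma}
\pf Let $\cM_N$ be the algebra without unit generated by $\ad N$ on $L'$. It is closed under adjoints, hence semiprime, and it maps $L'$ into $N$. If $A\in\cM_N$ vanishes on $N$, then $AA^\dagger=0$ and so $A=0$. Thus $\cM_N$ is PI.

Let $a$ be a self-adjoint central element of $\cM_N$. For $y\in L'$ and $z,z'\in N$,
$$\langle[y,az],z'\rangle=\langle y,[az,z']\rangle=\langle y,[z,az']\rangle=\langle a[y,z],z'\rangle .$$
So the element $[\ad y,a]$ of $\cM_N$ vanishes on $N$, and is zero. It follows that $a\,\ad y=\ad(ay)\in\ad N$.

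Let $V$ be the common kernel of all such $a$. It is an ideal of $L'$. If $V\neq0$, there is a non-zero $v\in V\cap N$, because $N$ has zero centralizer. The ideal of $\cM_N$ generated by $\ad v$ is killed by all the $a$. By (C) it contains a central $a_0\neq0$. Taking $a=a_0^\dagger a_0$ gives a contradiction. Hence $V=0$.

Let $\phi$ be a multilinear identity of $\cM_N$ of degree $p$, and let $F=\phi(\ad y_1,\dots,\ad y_p)$ with $y_k\in L'$. Then
$$a^pF=\phi(\ad(ay_1),\dots,\ad(ay_p))=0,$$
so $aF=0$ for all $a$. Since $V=0$, we get $F=0$. \epf

\begin{theorem}\label{main}
Let $L$ be a transitive Hamiltonian Lie algebra, with a separating family of $s$ elements. Then exactly one of the following holds.

(I) $L$ has exponential growth.

(II) $L=I\oplus L'$, where $I$ is a finite dimensional ideal and $L'$ is either zero or an ideal of Onsager type.

In case (II) the symbol algebra has width at most $s$, and the elements of $L$ of degree $\le n$ form a space of dimension at most $d^2-1+sn$.
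\end{theorem}
\pf An algebra as in (II) has polynomial growth, so the two cases exclude each other. Let $L$ have subexponential growth. Proposition \ref{top} gives the last assertion, so the growth is at most linear. We may assume that $L$ is infinite dimensional.

By Proposition \ref{fin} and Lemma \ref{pos}, $L=I\oplus L'$, where $I$ is finite dimensional and $L'$ has no non-zero finite dimensional ideal. The algebra $L'$ is finitely generated and has zero centre. By Proposition \ref{inf} it acts faithfully on the product of the large $\cE_\nu$.

Let $J$ be the kernel of $w$ in $L'$, and let $C$ be the centralizer of $J$ in $L'$. By (\ref{first}), $J$ acts $Z$-linearly. So $J$ embeds in a product of matrix algebras of bounded size over fields, and $\ad J$ generates a PI algebra on $J$. The ideal $J\cap C$ is abelian, hence zero. Thus $w$ is injective on $C$, and Lemma \ref{witt} applies to $C$. The centralizer of $N=J\oplus C$ is again an abelian ideal, hence zero. By Lemma \ref{ext}, the unital algebra $\cM$ generated by $\ad L'$ is PI. It is finitely generated, and it is semiprime because it is closed under adjoints.

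Let $R$ be the centre of $\cM$. Its elements commute with $\ad L'$, so the bracket of $L'$ is $R$-bilinear. A regular element $a\in R$ acts injectively on $L'$: if $av=0$, then $a\,\ad v=0$, and so $v=0$. Let $Q$ be the total ring of fractions of $R$. By (C), $\cM\otimes_RQ$ is a product of central simple algebras $\cM_i$ over fields $F_i$, and it acts faithfully on $L'\otimes_RQ$. Therefore finitely many elements of $L'$ have zero common annihilator in $\cM$. So the left module $\cM$ embeds in a finite power of $L'$, and has at most linear growth. By (B), $R$ is finitely generated and $\cM$ is a finite $R$-module. The ring $R$ is reduced and has dimension at most one. The generators of $L'$ generate it as an $\cM$-module, so $L'$ is a finite torsion-free $R$-module.

It remains to examine $L_i=L'\otimes_RF_i$. This is a semisimple isotypic $\cM_i$-module, whose submodules are its ideals. It has zero centre, so it is a direct sum of simple ideals. Distinct simple ideals are non-isomorphic as modules, so $L_i$ is simple. The commutant of $\cM_i$ in $L_i$ is the centroid of $L_i$. It is commutative and has centre $F_i$, so $L_i$ is central simple over $F_i$. No $F_i$ is finite over $\mathbb R$, for otherwise $L'\cap L_i$ would be a non-zero finite dimensional ideal. Hence $R$ has pure dimension one. \epf

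\noindent{\bf Remark.} The theorem also applies to symmetry algebras. Let $H\in\cP$ be a Hamiltonian whose symbol is a non-zero-divisor in $\cT$. If $L$ commutes with $H$, then $\g$ has finite width by Lemma \ref{cent}. So every transitive Hamiltonian Lie algebra of conserved charges of $H$ falls under (II).

\section{Representations and the Superintegrable Chiral Potts Model}

Let $L$ be as in case (II) of Theorem \ref{main}, and take for $R$ the ring constructed in the proof. For a complex point $\theta$ of the curve ${\rm Spec}\,R$, let $L_\theta$ be the fibre of $L'\otimes\C$ at $\theta$. Its dimension is bounded by a constant $D$. Write $x(\theta)$ for the image of $x\in L\otimes\C$ in $L_\theta$. Call a representation {\it Hermitian} if $L$ acts by anti-Hermitian operators. The following result extends the description of Hermitian representations of the Onsager algebra in \cite{D,R,DR}.

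\begin{theorem}\label{rep}
Every ideal of $L'$ is an $R$-submodule. Every finite dimensional irreducible Hermitian representation of $L$ is a tensor product of a character of $L'$, an irreducible representation of $I$, and irreducible representations of finitely many fibres $L_{\theta_1},\dots,L_{\theta_n}$. In particular the eigenvalues of a Hamiltonian $H\in\sqrt{-1}\,L$ in this representation have the form
$$\varepsilon_0+\varepsilon_1+\dots+\varepsilon_n .$$
Here $\varepsilon_0$ is an eigenvalue of $H$ in the product of the first two factors. For $j\ge1$, $\varepsilon_j$ is an eigenvalue of $H(\theta_j)$ in a representation of a simple Lie algebra of dimension at most $D$.
\end{theorem}
\pf Ideals of $L'$ are $\cM$-submodules, and $R\subset\cM$. The image of $L'$ in a Hermitian representation is a compact Lie algebra. Its complexification is therefore the sum of its centre and of simple algebras $\mathfrak q_j$. The algebra $\cM\otimes\C$ acts irreducibly on $\mathfrak q_j$, so $R$ acts on $\mathfrak q_j$ by the character of a point $\theta_j$. Thus $\mathfrak q_j$ is a quotient of $L_{\theta_j}$. An irreducible representation of a direct sum is a tensor product. \epf

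If $L$ is finitely presented, as the Onsager algebra is, its defining relations hold on every sufficiently long periodic chain. Theorem \ref{rep} then describes the spectrum on these chains.

We next show that the known examples satisfy our hypothesis. Let $\omega=e^{2\pi\sqrt{-1}/N}$, and let $X,Z$ be the clock operators on $\C^N$, with $ZX=\omega XZ$. The superintegrable chiral Potts chain \cite{GR} is built from
$$H_0=\sum_j\sum_{a=1}^{N-1}c_aX_j^a,\qquad H_1=\sum_j\sum_{a=1}^{N-1}c_aZ_j^aZ_{j+1}^{N-a},\qquad c_a=\frac{-2}{1-\omega^{-a}} .$$
The case $N=2$ is the Ising chain.

\begin{proposition}\label{cp}
For every $N\ge2$, the Lie algebra generated by $\sqrt{-1}H_0$ and $\sqrt{-1}H_1$ is transitive.
\end{proposition}
\pf Number the eigenvectors $|0\rangle,\dots,|N-1\rangle$ of $X$ so that $Z$ is the cyclic shift $|n\rangle\mapsto|n+1\rangle$ and the density of $H_0$ is an affine function of $n$. Let $S$ be the shift with $S|N-1\rangle=0$. Then $Z^a=Z_a^++Z_a^-$, where $Z_a^+=S^a$ and $Z_a^-=(S^\dagger)^{N-a}$. Decomposing $H_1$ under $\ad H_0$, we find in $\g$ the elements
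$$x(\kappa)=\sum_ac_a\sum_{\alpha,\beta=\pm}\kappa_{\alpha\beta}\,Z_a^\alpha\otimes Z_{N-a}^\beta$$
for all symmetric $2\times2$ matrices $\kappa$. From $[Z^a,Z^b]=0$ we get
$$[Z_{N-a}^\alpha,Z_b^\beta]=\epsilon_{\alpha\beta}\,v_{N-a,N-b},\qquad v_{ij}=[S^i,(S^\dagger)^j],$$
where $\epsilon$ is the standard alternating matrix. So in a product $x(\kappa_1)\cdots x(\kappa_4)$ the indices $\alpha,\beta$ enter only through $\kappa_1\epsilon\kappa_2\epsilon\kappa_3\epsilon\kappa_4$, and these matrices span $M_2$.

The matrix elements of $v_{ij}$ are
$$\langle n'|v_{ij}|n\rangle=\delta_{n'-n,\,i-j}\,\big({\bf 1}[j\le n]-{\bf 1}[j\le N-1-n']\big).$$
For $n+n'=N$ this is the matrix unit $E_{N-n,n}$ in the indices $(i,j)$. Also every $v_{ij}$ is non-zero: take $(n',n)=(i,j)$ if $i+j\ge N$, and $(n',n)=(i-1,j-1)$ otherwise. Hence, by contracting the three inner sites of the fourfold products, we obtain every tensor $Z_a^\alpha\otimes Z_b^\beta$ on the two ends. The operators $Z_a^\alpha$ include $S$ and $S^\dagger$, which generate $E$. So $y\mapsto([y,Z_a^\alpha])_{a,\alpha}$ is injective on $E_0$. The tensor square of this map is injective too, and the fourfold products are separating. \epf

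Theorem \ref{main} also gives a quick test for exponential growth. Let $d=2$, and let $x=\sum J_i\,\sigma^i\otimes\sigma^i$ with Pauli matrices $\sigma^i$ and $J_1J_2J_3\neq0$. Inserting $x$ between $\sigma^a$ and $\sigma^b$ gives a non-zero multiple of $\sigma^b\otimes\sigma^a$ if $a\neq b$. On the span of the $\sigma^a\otimes\sigma^a$ it gives a map whose determinant is a non-zero multiple of $J_1J_2J_3$. So $x$ alone is separating. If $\g$ contains $x$ and any other independent element of degree one, then $L$ has exponential growth.

This applies to the Ising chain in a longitudinal field $h\neq0$, with generators $\sum X_j$ and $\sum(Z_jZ_{j+1}+hZ_j)$. Decomposing the second generator under the first isolates $\sum Z_j$. So $L$ contains all uniform one-site fields, and $\g$ contains each $\sigma^i\otimes\sigma^i$. Hence the growth is exponential.

\section{Further Remarks}

Theorem \ref{main} fails without some irreducibility condition. Add to the Ising spin a third state, a vacancy, on which $X$ and $Z$ vanish. The commutators of $A_0$ and $A_1$ are then fermion bilinears inside runs of occupied sites, multiplied by projectors which record the positions of the nearest vacancies. The growth is polynomial. But a run of $n$ sites gives as a quotient the algebra $\mathfrak u(n)$ of the open Ising chain \cite{K}, whereas in case (II) the simple quotients have bounded dimension. Here the vacancy projector is a conserved classical variable at each site, and transitivity excludes such variables. We have not determined the structure of non-transitive algebras.

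Two further questions are left open. The first is whether the algebras in case (II) are always finitely presented, so that Theorem \ref{rep} always applies to periodic chains. The second is which curves and which simple fibres occur. Free fermions give many examples with classical fibres, and the chiral Potts chain gives the fibre $\mathfrak{sl}_2$. By Theorem \ref{main}, the search for other transitive chains solvable by Onsager's method is a search for local realizations of current algebras over curves.

\end{document}
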